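\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\supp}{supp}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A short construction of the $L^1$-Karcher mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and P\'alfia proved that the Karcher equation of an $L^1$-probability
measure on the cone of positive definite operators has exactly one solution,
and that this solution is $1$-Lipschitz from the Wasserstein distance to the
Thompson metric. We give a short proof that assumes no special case of the
theorem and uses no differential equation, implicit function theorem or strong
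operator limit. Differentiating the monotonicity of the two-variable geometric
mean at a single state bounds the distance between any two operators by their
residuals in the Karcher equation. This gives uniqueness and the Lipschitz
property at once, and it forces approximate solutions to converge. The
exponentially contracting flow, its Trotter--Kato formula and the norm
convergence of power means follow in a few more steps.
\end{abstract}

\maketitle

\section{Introduction}
Fix a Hilbert space $\mathcal H\neq\{0\}$. We write $\mathbb S$ for its bounded
self-adjoint operators and $\PP\subset\mathbb S$ for the positive invertible
ones. For $X,A\in\PP$ and $t\in[0,1]$, the Thompson metric \cite{thompson}, the
weighted geometric mean \cite{kubo} and the relative operator entropy are
\begin{align*}
d_\infty(X,A)&:=\|\log(X^{-1/2}AX^{-1/2})\|,\\
X\#_tA&:=X^{1/2}(X^{-1/2}AX^{-1/2})^tX^{1/2},\\
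\log_XA&:=X^{1/2}\log(X^{-1/2}AX^{-1/2})X^{1/2}.
\end{align*}
The \emph{Karcher equation} of a probability measure $\mu$ on $\PP$ is
\begin{equation}\label{eq:karcher}
\phi_\mu(X):=\int_\PP\log_XA\,d\mu(A)=0.
\end{equation}
The main theorem of Lim and P\'alfia \cite[Theorems 3.2 and 4.3]{LP17} states
that \eqref{eq:karcher} has exactly one solution $\Lambda(\mu)\in\PP$ whenever
$\mu$ is $\tau$-additive with finite first moment, and that
\[
d_\infty(\Lambda(\mu),\Lambda(\nu))\le W_1(\mu,\nu),
\]
where $W_1$ is the $L^1$-Wasserstein distance.

Their proof is a reduction to earlier cases. One is the finitely supported
case, which Lawson and Lim \cite{LL14} settled by means of strong operator
limits of the power means of \cite{LP12} and the implicit function theorem; see
also \cite{LL17} for its contractive extension. The other is P\'alfia's
uniqueness theorem for bounded support \cite{P16}. Lawson \cite{lawson} later
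found a reduction that needs only the finitely supported case. A different
route is taken by L\'eka and P\'alfia \cite{LeP24,LeP26}, who obtain the
solutions of generalized Karcher equations as equilibria of exponentially
contracting order-preserving flows. Contraction rates of such flows had been
determined by Gaubert and Qu \cite{GQ}.

In this paper we need neither the earlier cases nor a flow. We show directly
that all $X,Y\in\PP$ satisfy
\begin{equation}\label{eq:key}
d_\infty(X,Y)\le W_1(\mu,\nu)+\|\phi_\mu(X)\|_X+\|\phi_\nu(Y)\|_Y,
\end{equation}
where $\|V\|_X:=\|X^{-1/2}VX^{-1/2}\|$. The proof applies a state to the
monotonicity inequality for $\#_t$ and differentiates at $t=0$. The state
depends only on $X$ and $Y$, so the resulting scalar inequality can be
integrated against any coupling, and unbounded supports cause no difficulty.
Uniqueness and the $W_1$-estimate are special cases of \eqref{eq:key}.
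Existence then requires only approximate solutions, since \eqref{eq:key} makes
them a Cauchy sequence, and Banach's fixed point theorem supplies them. The only
nontrivial operator inequality we use is that of L\"owner and Heinz.

Several ingredients come from earlier work. Our approximate solutions are the
power means of \cite{LP12,LL14,P16}, constructed as in those papers.
Differentiation at a norming state occurs in \cite[Section 7]{LP17}, where it is
applied to the flow after the mean and the flow have been constructed. Testing
a vector field against functionals that support the cone is also a standard
device for order-preserving flows, see \cite{GQ}. Bounds for the distance to
the mean in terms of the residual are derived from the flow in
\cite{LeP24,LeP26}. Our contribution is to prove \eqref{eq:key} first, from the
two-variable mean alone, and to deduce the theorem from it.

Section 2 collects elementary facts. Section 3 proves \eqref{eq:key}, and
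Section 4 completes the proof of the main theorem. The remaining sections are
not needed for it. They recover the applications given in \cite{LP17}: the flow
in Section 5, the product formula and the continuous-time law of large numbers
in Section 6, and the norm convergence of power means in Section 7.

\section{Preliminaries}
By the spectral theorem, $d_\infty(X,Y)$ is the least $r\ge0$ for which
$X\le e^rY$ and $Y\le e^rX$. It follows that
\begin{gather*}
\|X-Y\|\le(e^{d_\infty(X,Y)}-1)\|Y\|,\\
d_\infty(X,Y)\le\max\{\|X^{-1}\|,\|Y^{-1}\|\}\,\|X-Y\|.
\end{gather*}
Thus $d_\infty$ is Lipschitz equivalent to the norm distance on each of the
norm closed sets
\[
K_n:=\{X\in\PP:d_\infty(I,X)\le n\}=\{X\in\mathbb S:e^{-n}I\le X\le e^nI\}.
\]
In particular $d_\infty$ is complete and induces the norm topology on $\PP$.

The next fact is classical, see \cite{kubo}.

\begin{lemma}\label{L:mono}
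Let $X,Y,A,B\in\PP$ and $r,s\in\mathbb R$ satisfy $X\le e^rY$ and $A\le e^sB$.
Then
\[
X\#_tA\le e^{(1-t)r+ts}\,Y\#_tB\qquad(0\le t\le1).
\]
\end{lemma}
\begin{proof}
The L\"owner--Heinz inequality says that $0\le C\le D$ implies $C^t\le D^t$ for
$t\in[0,1]$. Hence $\#_t$ is increasing in its second variable. It is also
increasing in the first, because
$X\#_tA=X(X^{-1}A)^t=A(A^{-1}X)^{1-t}=A\#_{1-t}X$. Finally
$(e^rY)\#_t(e^sB)=e^{(1-t)r+ts}\,Y\#_tB$.
\end{proof}

A Borel probability measure on a metric space is \emph{$\tau$-additive} if it
is continuous along directed unions of open sets. This is equivalent to being
concentrated on a closed separable set. Indeed, $\tau$-additivity makes the
union of all open null sets null, and its complement, the support, is separable
because disjoint balls of positive measure are at most countably many. The
converse follows from the Lindel\"of property.

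We write $\mathcal P^1(\PP)$ for the set of such measures $\mu$ on $\PP$ with
$\int d_\infty(I,A)\,d\mu(A)<\infty$, and put
\[
W_1(\mu,\nu):=\inf_\gamma\int_{\PP\times\PP}d_\infty(A,B)\,d\gamma(A,B),
\]
where $\gamma$ runs over the $\tau$-additive couplings of $\mu$ and $\nu$.
By separability, continuous maps $\PP\to\mathbb S$ are strongly measurable for
every $\mu\in\mathcal P^1(\PP)$. Since
\begin{equation}\label{eq:dom}
\|\log_XA\|\le\|X\|\bigl(d_\infty(X,I)+d_\infty(I,A)\bigr),
\end{equation}
$\phi_\mu(X)$ exists as a Bochner integral, and $\phi_\mu$ is continuous by
dominated convergence.

For $n\ge1$ let $f_n(A):=A$ if $A\in K_n$ and $f_n(A):=I$ otherwise. The
\emph{truncation} $\mu_n$ of $\mu$ is the image of $\mu$ under $f_n$. It is
concentrated on $K_n$.

\begin{lemma}\label{L:trunc}
Let $\mu\in\mathcal P^1(\PP)$. Then $W_1(\mu_n,\mu_m)\to0$ as $n,m\to\infty$.
If $X_n\to X$ in $\PP$, then $\phi_{\mu_n}(X_n)\to\phi_\mu(X)$.
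\end{lemma}
\begin{proof}
For $m\ge n$, the image of $\mu$ under $(f_n,f_m)$ is a coupling of cost at most
$\int_{\PP\setminus K_n}d_\infty(I,A)\,d\mu(A)$, which tends to $0$. The second
claim is dominated convergence in
$\phi_{\mu_n}(X_n)=\int\log_{X_n}f_n(A)\,d\mu(A)$, using \eqref{eq:dom} and
$d_\infty(I,f_n(A))\le d_\infty(I,A)$.
\end{proof}

\section{A $W_1$-estimate for approximate solutions}
A \emph{state} is a positive linear functional $\omega$ on
$\mathcal B(\mathcal H)$ with $\omega(I)=1$. It is strictly positive on $\PP$.
We call $\omega$ \emph{norming} for the ordered pair $(X,Y)$ if
\[
\omega(X)=e^{d_\infty(X,Y)}\omega(Y).
\]
At least one of $(X,Y)$ and $(Y,X)$ has a norming state. Indeed, for
$r=d_\infty(X,Y)$ the spectrum of $Y^{-1/2}XY^{-1/2}$ contains $e^r$ or
$e^{-r}$. So $0$ lies in the spectrum of $e^rY-X$ or of $e^rX-Y$. By the
Hahn--Banach theorem, every spectral value of a self-adjoint operator is its
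value at some state.

\begin{lemma}\label{L:state}
Let $\mu,\nu\in\mathcal P^1(\PP)$ and let $\omega$ be norming for $(X,Y)$. Then
\[
\frac{\omega(\phi_\mu(X))}{\omega(X)}-\frac{\omega(\phi_\nu(Y))}{\omega(Y)}
\le W_1(\mu,\nu)-d_\infty(X,Y).
\]
\end{lemma}
\begin{proof}
For $A,B\in\PP$ and $t\in[0,1]$, Lemma~\ref{L:mono} gives
\[
\log\omega(X\#_tA)-\log\omega(Y\#_tB)\le(1-t)d_\infty(X,Y)+t\,d_\infty(A,B).
\]
The two sides agree at $t=0$, because $\omega$ is norming. Hence their right
derivatives at $0$ satisfy the same inequality. As
$\frac{d}{dt}\big|_{t=0}X\#_tA=\log_XA$, this reads
\[
\frac{\omega(\log_XA)}{\omega(X)}-\frac{\omega(\log_YB)}{\omega(Y)}
\le d_\infty(A,B)-d_\infty(X,Y).
\]
Integrate against a coupling of $\mu$ and $\nu$ and take the infimum.
\end{proof}

\begin{proposition}\label{P:key}
Inequality \eqref{eq:key} holds for all $\mu,\nu\in\mathcal P^1(\PP)$ and
$X,Y\in\PP$.
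\end{proposition}
\begin{proof}
The inequality is symmetric in $(X,\mu)$ and $(Y,\nu)$, so we may assume that
$(X,Y)$ has a norming state $\omega$. For $Z\in\PP$ and $V\in\mathbb S$ we have
$\pm V\le\|V\|_ZZ$, hence $|\omega(V)|/\omega(Z)\le\|V\|_Z$. Apply this to the
two quotients in Lemma~\ref{L:state}.
\end{proof}

\section{Existence and uniqueness of $\Lambda$}
It remains to find operators with small residual.

\begin{lemma}\label{L:approx}
If $n\ge1$ and $\nu\in\mathcal P^1(\PP)$ is concentrated on $K_n$, then
$\|\phi_\nu(P)\|_P\le1/n$ for some $P\in\PP$.
\end{lemma}
\begin{proof}
Put $t:=1/(4n^3)$ and $T(X):=\int X\#_tA\,d\nu(A)$. By Lemma~\ref{L:mono}, $T$
maps $K_n$ into itself, and $X\le e^rY$ implies $T(X)\le e^{(1-t)r}T(Y)$. So $T$
is a $(1-t)$-contraction of the complete space $(K_n,d_\infty)$, and it has a
fixed point $P$.

Let $L_A:=\log(P^{-1/2}AP^{-1/2})$. The equation $T(P)=P$ says that
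$\int e^{tL_A}\,d\nu(A)=I$. For $A\in K_n$ we have $\|tL_A\|\le2nt\le1$. Since
$|e^u-1-u|\le u^2$ for $|u|\le1$,
\[
\|\phi_\nu(P)\|_P=\Bigl\|\int L_A\,d\nu(A)\Bigr\|
=\frac1t\Bigl\|\int\bigl(e^{tL_A}-I-tL_A\bigr)\,d\nu(A)\Bigr\|
\le4n^2t=\frac1n.\qedhere
\]
\end{proof}

\begin{theorem}[Lim--P\'alfia \cite{LP17}]\label{T:main}
For every $\mu\in\mathcal P^1(\PP)$, equation \eqref{eq:karcher} has exactly one
solution $\Lambda(\mu)\in\PP$. For all $\mu,\nu\in\mathcal P^1(\PP)$,
\begin{equation}\label{eq:W1}
d_\infty(\Lambda(\mu),\Lambda(\nu))\le W_1(\mu,\nu).
\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{L:approx} there are $X_n\in\PP$ with
$\|\phi_{\mu_n}(X_n)\|_{X_n}\le1/n$. Proposition~\ref{P:key} and
Lemma~\ref{L:trunc} give
\[
d_\infty(X_n,X_m)\le W_1(\mu_n,\mu_m)+\frac1n+\frac1m\longrightarrow0
\qquad(n,m\to\infty).
\]
So $X_n$ converges to some $X\in\PP$. Since
$\|\phi_{\mu_n}(X_n)\|\le\|X_n\|/n\to0$, Lemma~\ref{L:trunc} shows that
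$\phi_\mu(X)=0$.

Whenever $\phi_\mu(X)=0$ and $\phi_\nu(Y)=0$, Proposition~\ref{P:key} gives
$d_\infty(X,Y)\le W_1(\mu,\nu)$. For $\nu=\mu$ this is uniqueness, and in
general it is \eqref{eq:W1}.
\end{proof}

\begin{remark}
All operator limits above are norm limits, and the space $\mathcal H$ plays no
role. The proof therefore applies unchanged in any unital $C^*$-algebra. In
\cite{lawson} that extension is obtained by analytic continuation.
\end{remark}

\section{The flow of $\phi_\mu$}
Lemma~\ref{L:state} also controls the distance between two integral curves.
This replaces the Crandall--Liggett construction in \cite[Section 5]{LP17}, and
it gives the uniqueness asked for in \cite[Problem 5.1]{LP17}. For general
order-preserving flows, compare \cite{GQ,LeP24}.

\begin{theorem}\label{T:flow}
For $\mu\in\mathcal P^1(\PP)$ and $X\in\PP$, the problem
\[
\dot X(t)=\phi_\mu(X(t)),\qquad X(0)=X,
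\]
has a unique $C^1$ solution $X(t)=:S^\mu(t)X$ in $\PP$ on $[0,\infty)$. For
$\nu\in\mathcal P^1(\PP)$ and $Y\in\PP$,
\begin{equation}\label{eq:flow}
d_\infty(S^\mu(t)X,S^\nu(t)Y)\le e^{-t}d_\infty(X,Y)+(1-e^{-t})W_1(\mu,\nu).
\end{equation}
In particular $S^\mu$ is an exponentially contracting semigroup with stationary
point $\Lambda(\mu)$.
\end{theorem}
\begin{proof}
Let $X(\cdot)$ and $Y(\cdot)$ be solutions for $\mu$ and $\nu$ on a common
interval $[0,b)$. The function $r(s):=d_\infty(X(s),Y(s))$ is locally
Lipschitz. Let $t>0$ be a point where it is differentiable. By symmetry we may
assume that $(X(t),Y(t))$ has a norming state $\omega$. The function
\[
s\mapsto r(s)-\log\omega(X(s))+\log\omega(Y(s))
\]
is nonnegative and vanishes at $t$, so its derivative vanishes there.
Lemma~\ref{L:state} now gives $r'(t)\le W_1(\mu,\nu)-r(t)$. This holds almost
everywhere, and integration yields \eqref{eq:flow} on $[0,b)$. Uniqueness
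follows.

For existence, consider first the truncation $\mu_n$. The maps
$Z\mapsto Z^{\pm1/2}$ and $\log$ are norm Lipschitz on each $K_j$, as their
power series about $e^jI$ show. Hence $\phi_{\mu_n}$ is bounded and Lipschitz on
each $K_j$, and the Picard--Lindel\"of theorem gives a maximal solution
$X_n(\cdot)$ starting at $X$. Comparing it with the constant solution $I$ for
$\delta_I$, we get
\[
d_\infty(X_n(t),I)\le\max\Bigl\{d_\infty(X,I),\int d_\infty(I,A)\,d\mu(A)\Bigr\}.
\]
So all these curves stay in one $K_j$, and by \eqref{eq:dom} their derivatives
are uniformly bounded. At a finite endpoint such a curve would have a limit in
$K_j$ and could be continued. Thus each is defined on $[0,\infty)$.

By \eqref{eq:flow} and Lemma~\ref{L:trunc}, the $X_n(\cdot)$ converge uniformly
to a continuous curve $X(\cdot)$. Lemma~\ref{L:trunc} and bounded convergence
let us pass to the limit in $X_n(t)=X+\int_0^t\phi_{\mu_n}(X_n(s))\,ds$. Since
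$\phi_\mu$ is continuous, $X(\cdot)$ is a $C^1$ solution for $\mu$.
\end{proof}

\section{Trotter--Kato formula and a law of large numbers}
Following \cite{LP17}, define the resolvent for $\lambda>0$ by
\[
J^\mu_\lambda(X):=\Lambda\Bigl(\frac{\lambda}{1+\lambda}\mu
+\frac1{1+\lambda}\delta_X\Bigr).
\]
It is nonexpansive in $X$ by \eqref{eq:W1}. Substitution in the Karcher
equation, using $\log_ZA=Z\log(Z^{-1}A)$, shows that
$J_\lambda^{\delta_A}(X)=X\#_{\lambda/(1+\lambda)}A$. Since the flow is already
available, the usual convergence argument for stable and consistent one-step
schemes applies.

\begin{theorem}\label{T:trotter}
Let $\mu=\sum_{i=1}^kw_i\nu_i$, where $\nu_i\in\mathcal P^1(\PP)$, $w_i>0$ and
$\sum_iw_i=1$. Put
$F_\rho:=J^{\nu_k}_{w_k\rho}\circ\cdots\circ J^{\nu_1}_{w_1\rho}$. Then for all
$X\in\PP$ and $b>0$,
\[
\lim_{m\to\infty}(F_{t/m})^m(X)=S^\mu(t)X
\]
in $d_\infty$, uniformly in $0<t\le b$. For $k=1$ this is the exponential
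formula $S^\mu(t)X=\lim_m(J^\mu_{t/m})^m(X)$.
\end{theorem}
\begin{proof}
Let $\rho\to0+$ and $Y\to Z$ in $\PP$. Fix $\nu\in\mathcal P^1(\PP)$ and put
$U:=J^\nu_\rho(Y)$. Since $Y=\Lambda(\delta_Y)$, \eqref{eq:W1} gives
$d_\infty(U,Y)\le\rho\int d_\infty(Y,A)\,d\nu(A)$, so $U\to Z$. The Karcher
equation for $U$ is $\log_UY=-\rho\phi_\nu(U)$, that is,
\[
Y=U^{1/2}\exp\bigl(-\rho U^{-1/2}\phi_\nu(U)U^{-1/2}\bigr)U^{1/2}
=U-\rho\phi_\nu(U)+O(\rho^2).
\]
Thus $(J^\nu_\rho(Y)-Y)/\rho\to\phi_\nu(Z)$. Adding the increments of the $k$
factors of $F_\rho$, we obtain
\[
\frac{F_\rho(Y)-Y}{\rho}\longrightarrow\sum_{i=1}^kw_i\phi_{\nu_i}(Z)=\phi_\mu(Z)
\qquad(\rho\to0+,\ Y\to Z).
\]

Write $X(s):=S^\mu(s)X$. The last limit is joint in $\rho$ and $Y$, and $[0,b]$
is compact, so $F_\rho(X(s))=X(s)+\rho\phi_\mu(X(s))+o(\rho)$ uniformly in
$s\in[0,b]$. The same expansion holds for $X(s+\rho)$, because the curve is
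$C^1$. Therefore
\[
\eta(\rho):=\sup_{0\le s\le b}d_\infty\bigl(F_\rho(X(s)),X(s+\rho)\bigr)=o(\rho).
\]
As $F_\rho$ is nonexpansive, induction gives
$d_\infty(F_\rho^j(X),X(j\rho))\le j\eta(\rho)$ whenever $j\rho\le b$. For $j=m$
and $\rho=t/m$ this is at most $b\sup_{0<\rho\le b/m}\eta(\rho)/\rho$, which
tends to $0$.
\end{proof}

\begin{corollary}
Let $Y_1,Y_2,\dots$ be independent with law $\mu\in\mathcal P^1(\PP)$. Put
$\hat\mu_k:=\frac1k\sum_{i=1}^k\delta_{Y_i}$ and
$F_{k,\rho}:=J^{\delta_{Y_k}}_{\rho/k}\circ\cdots\circ J^{\delta_{Y_1}}_{\rho/k}$.
Almost surely, for every $X\in\PP$,
\[
\lim_{k\to\infty}\lim_{m\to\infty}(F_{k,t/m})^m(X)
=\lim_{k\to\infty}S^{\hat\mu_k}(t)X=S^\mu(t)X.
\]
The limit in $m$ is uniform for bounded $t$, and the limit in $k$ is uniform in
$t$ and $X$.
\end{corollary}
\begin{proof}
On a Polish space, empirical measures converge weakly to their law almost
surely \cite[Theorem 11.4.1]{dudley}, and weak convergence together with
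convergence of first moments is equivalent to $W_1$-convergence
\cite[Theorem 6.9]{villani}. We apply this on $\supp(\mu)$. The first moments
converge by the scalar strong law, so $W_1(\hat\mu_k,\mu)\to0$ almost surely.
Now use Theorem~\ref{T:trotter} and \eqref{eq:flow}.
\end{proof}

\section{Convergence of power means}
Let $\mu\in\mathcal P^1(\PP)$ and $t\in(0,1]$. Lemma~\ref{L:mono} gives
\[
\|X^{-1}\|^{t-1}A^t\le X\#_tA\le\|X\|^{1-t}A^t.
\]
So the Bochner integral $T_t(X):=\int X\#_tA\,d\mu(A)$ exists exactly when
$\int\|A\|^t\,d\mu(A)<\infty$, and it then lies in $\PP$. As in
Lemma~\ref{L:approx}, $T_t$ is a $(1-t)$-contraction of $\PP$. Its fixed point
is the \emph{power mean} $P_t(\mu)$, and the triangle inequality gives
\begin{equation}\label{eq:post}
t\,d_\infty(X,P_t(\mu))\le d_\infty(X,T_t(X))\qquad(X\in\PP).
\end{equation}
Norm convergence of $P_t(\mu)$ to $\Lambda(\mu)$ was left open in \cite{LL14}.
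It is proved in \cite[Section 7]{LP17} by inverting the Fr\'echet derivative of
$\phi_\mu$. It suffices instead to put $X=\Lambda(\mu)$ in \eqref{eq:post}.

\begin{theorem}
Let $\mu\in\mathcal P^1(\PP)$ satisfy $\int\|A\|^\varepsilon\,d\mu(A)<\infty$ for
some $\varepsilon\in(0,1]$. Then $P_t(\mu)\to\Lambda(\mu)$ in norm as $t\to0+$.
If $\mu$ has bounded support, then for all sufficiently small $t>0$,
\[
d_\infty(P_t(\mu),\Lambda(\mu))\le t\int_\PP d_\infty(\Lambda(\mu),A)^2\,d\mu(A).
\]
\end{theorem}
\begin{proof}
Put $X:=\Lambda(\mu)$, $L_A:=\log(X^{-1/2}AX^{-1/2})$ and
$g_t(u):=(e^{tu}-1-tu)/t\ge0$, where $0<t\le\varepsilon$. Since
$\int L_A\,d\mu(A)=0$, we have
\[
X^{-1/2}T_t(X)X^{-1/2}=I+t\int g_t(L_A)\,d\mu(A).
\]
As $\|\log(I+E)\|\le\|E\|$ for $E\ge0$, \eqref{eq:post} yields
\[
d_\infty(X,P_t(\mu))\le\int\|g_t(L_A)\|\,d\mu(A).
\]
The integrand tends to $0$ pointwise as $t\to0+$. By convexity of the
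exponential, $g_t\le g_\varepsilon$, so the integrand is at most
$\varepsilon^{-1}\|X^{-1}\|^\varepsilon\|A\|^\varepsilon+d_\infty(X,A)$.
Dominated convergence proves the first claim. The second follows from
$g_t(u)\le tu^2$ for $|tu|\le1$.
\end{proof}

\end{document}
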